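# How Far an Abelian Symmetry Can Suppress Proton Decay in the Missing-Partner Model for Supersymmetric SU(5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when an abelian symmetry can remove dimension-five proton decay from four-dimensional supersymmetric SU(5), given a generic superpotential and the MSSM spectrum. For arbitrary representations, we prove that $QQQL$ is generated unless there is a U(1) under which all vacuum expectation values have non-positive charge and all those breaking SU(5) have negative charge. This excludes every such extension of the Peccei-Quinn missing-partner model in which the **75** stays neutral. We then show that one U(1) of the required type, with family-independent charges, is enough. It keeps the Higgs doublets massless and removes both dimension-five operators to all orders, for arbitrary Yukawa matrices. A one-loop estimate shows that the gauge couplings can unify and remain perturbative up to the gravitational scale.

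## 1 Introduction

In the minimal supersymmetric standard model (MSSM), matter parity forbids baryon number violation at dimension four. It allows two operators of dimension five,

$$QQQL,\qquad u^cu^cd^ce^c. \tag{1}$$

With coefficients of order $1/M$, where $M=2.4\times10^{18}$ GeV is the gravitational scale, they make the proton decay far too fast. In SU(5) they are also induced by the color-triplet Higgs. The second is especially important at large $\tan\beta$ [1].

The missing-partner mechanism makes the triplet heavy by mixing it with a **50**, which contains no doublet [2]. Hisano, Moroi, Tobe and Yanagida doubled the Higgs multiplets of this model and imposed a Peccei-Quinn (PQ) symmetry [3]. The **50**'s can then be placed at $M$, which keeps the gauge coupling perturbative. The operators (1) are suppressed by

$$M_{\rm eff}=M_{H_c}M_{\overline H_c}/M_{H'_f}, \tag{2}$$

where $M_{H_c}$ and $M_{\overline H_c}$ are triplet masses and $M_{H'_f}$ is the mass of a second pair of doublets. However, gauge coupling unification measures the same combination, and the second paper of Ref. [3] finds $M_{\rm eff}\le1.3\times10^{20}$ GeV. The PQ symmetry also allows Higgs mass terms that must be omitted by hand [4].

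Later models forbid these terms with an anomalous U(1) [4,5] or with discrete symmetries [6]. The operators (1) are suppressed in them but remain nonzero.

Another approach acts on the matter fields. By moving the quark doublets into vector-like **15**'s and **10**'s, Tavartkiladze removed the second operator in (1) and suppressed the first by $\epsilon^2$ [7]. His example has $\epsilon=0.1$ to $1/3$, a cutoff of $10^{17}$ GeV and a tuned doublet mass. Berezhiani, Tavartkiladze and Vysotsky noted that an up-type Yukawa coupling in the **45** channel does not couple $QQ$ to the triplet, and assumed this form for the light families [8]. The operators can also be cancelled or reduced by adjusting couplings [9]. Untuned mechanisms exist in SO(10), and Babu and Barr remarked that theirs has no natural SU(5) analogue [10].

The known general obstructions concern symmetries left unbroken at the GUT scale [11]. They do not decide whether a broken symmetry, together with holomorphy, can make (1) vanish.

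We answer this question for abelian symmetries. Section 2 derives a necessary condition on the charges, valid for any field content. Section 3 gives a missing-partner model that meets the condition with a single U(1) and has $1/M_{\rm eff}=0$.

## 2 The Limit of Suppression by Abelian Symmetries

We consider all models with the following properties.

(a) There are finitely many chiral multiplets, in arbitrary irreducible representations of SU(5). Each has definite charges under a group $A$, a product of U(1) and $Z_N$ factors. $A$ includes matter parity and may include R symmetries.

(b) A supersymmetric vacuum breaks SU(5) to $G_{SM}$ and preserves matter parity.

(c) The superpotential contains every allowed operator with an arbitrary coefficient. For generic coefficients, the massless non-singlet fields are three odd families and one even pair $H_u,H_d$. The Yukawa matrices satisfy $Y_u\ne0$ and ${\rm rank}\,Y_e\ge2$.

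> **Theorem 1.** The coefficient of $QQQL$ is nonzero for generic couplings, unless $A$ contains a U(1) under which every field with a vacuum expectation value (VEV) has charge $\le0$ and every SU(5) non-singlet with a VEV has charge $<0$.

The proof has four steps.

**Branching identities.** We name eight representations of $G_{SM}$ and list their U(3)×U(2) highest weights $(\mu;\nu)$.

| | $G_{SM}$ | $(\mu;\nu)$ |
|---|---|---|
| $T$ | $(3,1,-\frac13)$ | $(1,0,0;\,0,0)$ |
| $D$ | $(1,2,\frac12)$ | $(0,0,0;\,1,0)$ |
| $F$ | $(1,1,-2)$ | $(1,1,1;\,-1,-1)$ |
| $Q$ | $(3,2,\frac16)$ | $(1,0,0;\,1,0)$ |
| $U$ | $(\bar3,1,-\frac23)$ | $(1,1,0;\,0,0)$ |
| $E$ | $(1,1,1)$ | $(0,0,0;\,1,1)$ |
| $J$ | $(1,3,1)$ | $(0,0,0;\,2,0)$ |
| $K$ | $(1,2,-\frac32)$ | $(1,1,1;\,0,-1)$ |

In every representation of SU(5) their multiplicities obey

$$n_T=n_D+n_F,\qquad n_Q=n_U+n_J,\qquad n_U=n_E+n_K. \tag{3}$$

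To show this, recall that the quintality of a tensor is its number of upper minus lower indices, modulo five. The first three entries occur only at quintality one, and the others only at quintality two. Extend the representation to U(5) with total degree one or two, respectively.

The weight multiplicities $m(k_1,\dots,k_5)$ are symmetric in their arguments. Hence $h_{k_1}\cdots h_{k_5}\mapsto m(k_1,\dots,k_5)$ is a well-defined linear map on quintic polynomials in commuting variables $h_k$, $k\in\mathbb Z$. By Weyl's character formula, the multiplicity of $(\mu;\nu)$ is the image of $s_\mu s_\nu$, where

$$s_\mu=\det(h_{\mu_i-i+j})_{3\times3},\qquad s_\nu=\det(h_{\nu_i-i+j})_{2\times2}.$$

Apply Cramer's rule to the four vectors $(h_k,h_{k+1},h_{k+2})$ with $k=1,0,-1,-2$. In terms of $p_k=(h_k,h_{k+1})$, it gives

$$R_k\equiv s_{000}\,p_{k+1}-s_{100}\,p_k+s_{110}\,p_{k-1}-s_{111}\,p_{k-2}=0\qquad(k=0,1).$$

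Since $s_\nu=p_{\nu_1}\wedge p_{\nu_2-1}$, the products $R_0\wedge p_{-1}$, $R_1\wedge p_{-1}$ and $R_0\wedge p_0$ yield the Plücker-type relations

$$\begin{aligned}
s_{100}s_{00}&=s_{000}s_{10}+s_{111}s_{-1,-1},\\
s_{100}s_{10}&=s_{110}s_{00}+s_{000}s_{20},\\
s_{110}s_{00}&=s_{000}s_{11}+s_{111}s_{0,-1}.
\end{aligned}$$

Their images are Eqs. (3). The first identity shows that a triplet can lack a doublet partner, as in the **50**, while a doublet never lacks a triplet partner.

**Freedom of the couplings.** Suppose that $A$ contains no U(1) of the type stated in the theorem. Let $q_a$ be the U(1) charge vectors of the fields with VEVs. Farkas' lemma then gives a relation $\sum_a n_aq_a=0$ with all $n_a\ge0$ and with $n_\Sigma>0$ for some non-singlet $\Sigma$. Let $x$ be the collection of VEVs with $n_a>0$.

Rescale each of these VEVs to squared norm $n_a$. The U(1) $D$ terms then vanish. The SU(5) $D$ term is $G_{SM}$-invariant and so lies along hypercharge. It vanishes too, because $x$ has zero hypercharge. The orbit of a $D$-flat point under the complexified group is closed [12]. The rescaling commutes with SU(5)×$A$, so the orbit of the original $x$ is also closed.

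The Lie algebra annihilating $\langle\Sigma\rangle$ is exactly that of $G_{SM}$. A larger one would make $\langle\Sigma\rangle$ a highest- or lowest-weight vector of weight zero, hence a singlet. If a group element $(g,\alpha)$ fixes $x$, then $g$ rescales $\langle\Sigma\rangle$ and so normalizes this algebra. It therefore commutes with hypercharge and lies in the complexified $G_{SM}$.

Now let $t$ be any $G_{SM}$-invariant vector in any representation of SU(5). The map $(g,\alpha)x\mapsto gt$ is well defined and regular on the closed orbit. Extend it to a polynomial and average over SU(5)×$A$. We conclude that

> $(*)$ every such $t$ is the VEV of an SU(5)-covariant, $A$-neutral polynomial in the fields.

Call a set of multiplets of nonzero quintality *linked* if some allowed operator couples them once the VEVs are inserted. The coefficient of this operator is a covariant polynomial with a nonzero VEV. Contracting it with a suitable polynomial from $(*)$ gives an SU(5) singlet with the same $A$ charge and a nonzero VEV. Multiplying that singlet by another polynomial from $(*)$ produces any $G_{SM}$-invariant coupling we choose.

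Thus all $G_{SM}$-invariant couplings among the components of a linked set are independent free parameters. For an unlinked set they all vanish. These parameters do not affect the vacuum, because fields with VEVs have quintality zero.

**Mass matrices.** Let $M_R$ be the mass matrix between the components $R$ and their conjugates. We take even multiplets for $R=T,D,F$ and odd multiplets for the others. By Eq. (3), the $T$ components of each multiplet can be matched one-to-one with its $D$ and $F$ components, and similarly for $Q$ and $U$. By the previous step, each of

$$M_T=M_D\oplus M_F,\qquad M_Q=M_U\oplus M_J,\qquad M_U=M_E\oplus M_K \tag{4}$$

is therefore an allowed value of its left-hand side. By (c), the matrices $M_T,M_F,M_J,M_K$ are generically invertible. Two consequences follow.

First, $M_D$ is square with a one-dimensional kernel. Its adjugate is a nonzero multiple of the product of the wave functions of $H_u$ and $H_d$. Suppose that $H_u$ has a component in the multiplet $h$, and $H_d$ in $\bar h$. Then the $(h,\bar h)$ block of the adjugate of $M_D\oplus M_F$ is nonzero. The adjugate is a polynomial in the entries, so generically

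$$(M_T^{-1})_{h\bar h}\ne0. \tag{5}$$

Second, for a set $\mathcal B$ of multiplets, let $r_Q(\mathcal B)$ be the generic rank of the projection of the three light $Q$'s onto $\mathcal B$. Define $r_U$ and $r_E$ likewise. The matrix $M_U\oplus M_J$ has maximal rank, and its kernel is that of $M_U$. Moving from this value of $M_Q$ to a generic one cannot lower the rank of the projection. The same argument applies to $M_E\oplus M_K$, so

$$r_Q(\mathcal B)\ge r_U(\mathcal B)\ge r_E(\mathcal B). \tag{6}$$

**The operator.** Since $Y_u\ne0$, some linked triple $(a,a',h)$ overlaps with the light $Q$, $U$ and $H_u$, in that order. By Eq. (6), $a'$ also overlaps with the light $Q$. Choose components $Q_1$ of $a$ and $Q_2$ of $a'$ that are nonzero combinations of the light quark doublets.

Let $\mathcal B$ be the set of multiplets $c$ belonging to a linked triple $(c,l,\bar h)$ in which $l$ overlaps with the light $L$ and $\bar h$ with $H_d$. The matrix $Y_e$ depends on the light $E$ only through its projection onto $\mathcal B$. Hence $r_E(\mathcal B)\ge2$, and so $r_Q(\mathcal B)\ge2$. Some $c\in\mathcal B$ therefore has a component $Q_3$ whose light part is not proportional to that of $Q_1$.

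Keep the mass matrices generic. Among the cubic and quartic couplings of such components, switch on only $Q_1Q_2T_h$ and $Q_3L\overline T_{\bar h}$. By Eq. (5), triplet exchange gives a nonzero multiple of $(Q_1Q_2)(Q_3L)$. With $Q_i=(u_i,d_i)$, its charged-lepton term is proportional to

$$(u_1\times u_3)\cdot d_2+(u_2\times u_3)\cdot d_1,$$

where the products refer to color. If $d_1$ and $d_2$ are independent, the first term cannot cancel. If they are proportional, the two terms are equal. In both cases the sum is nonzero, because $u_3$ is not proportional to $u_1$.

The coefficient of $QQQL$ is holomorphic wherever the mass matrices have their generic ranks. It is nonzero at one such point, and hence generically. This proves Theorem 1. ∎

In Refs. [3–5] the field that breaks SU(5) is neutral under the U(1) symmetries. As long as it stays neutral and (a)–(c) hold, no choice of extra multiplets or abelian charges can remove $QQQL$.

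## 3 The Missing-Partner Model with a Charged Adjoint

We now impose a single U(1), with the following charges.

| Higgs | $S$ | $S'$ | $\Sigma$ | $\Sigma'$ | $X$ | $H$ | $\Phi$ | $\theta$ | $\overline H$ | $\overline\Phi$ | $\overline\theta$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| SU(5) | 1 | 1 | 24 | 24 | 1 | 5 | 45 | 50 | $\overline5$ | $\overline{45}$ | $\overline{50}$ |
| U(1) | −5 | −6 | −6 | 12 | 30 | 2 | 1 | 0 | 12 | 4 | 10 |

| Matter (three of each) | $\psi$ | $\Delta$ | $\chi$ | $\overline\Delta$ | $\overline\chi$ | $\phi$ | $N$ |
|---|---|---|---|---|---|---|---|
| SU(5) | 10 | 15 | 10 | $\overline{15}$ | $\overline{10}$ | $\overline5$ | 1 |
| U(1) | 1/2 | −1/2 | −3/2 | 11/2 | 13/2 | −13/2 | 21/2 |

As in Refs. [4,5], we assume that the U(1) is gauged, that its anomalies cancel by the Green-Schwarz mechanism, and that it has a Fayet-Iliopoulos term $\xi$ [13]. Any further singlets needed for the anomaly conditions are taken to have no VEVs. The matter charges are half-integers, so matter parity is automatic.

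The chain $\psi\to\Delta\to\chi$ is that of Ref. [7], and the property of the **45** that we use is that of Ref. [8]. The new element is a charge assignment that makes both exact for all three families, together with the doublet-triplet splitting.

> **Theorem 2.** Include every operator allowed by SU(5)×U(1), with generic coefficients. There is a supersymmetric vacuum whose massless non-singlet fields are those of the MSSM. The matrices $Y_u,Y_d,Y_e$ are unconstrained. Both operators (1) are absent from the effective superpotential, to all orders in $1/M$ and in perturbation theory.

**The vacuum.** We follow Ref. [14] in letting the $F$ terms of positively charged fields fix the VEVs of negatively charged ones. Every term built from $S,S',\Sigma,\Sigma',X$ contains $\Sigma'$ or $X$. The terms linear in these two fields are

$$W_0={\rm Tr}\,\Sigma'(f_1\Sigma^2+f_2S'\Sigma)+\frac{X}{M^4}\left[f_3S^6+P_5(S',\Sigma)\right], \tag{7}$$

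where $P_5$ is a general quintic invariant. All $F$ terms vanish for

$$\langle\Sigma\rangle=v\,{\rm diag}(2,2,2,-3,-3),\qquad v=\frac{f_2}{f_1}\langle S'\rangle,\qquad f_3\langle S\rangle^6=-\langle P_5\rangle,$$

with all other VEVs zero. The U(1) $D$ term fixes the remaining overall scale.

The octets of $\Sigma$ and $\Sigma'$ have a mass matrix with determinant $-(5f_1v)^2$, and so do the weak triplets. The $(3,2)$ components of $\Sigma$ are eaten. Those of $\Sigma'$ receive a mass $M_{\Sigma'}$ from terms such as $S'^4\,{\rm Tr}\,\Sigma'^2/M^3$.

An operator of charge $q$ can obtain a coefficient from the VEVs only if

$$q=5j+6k\in\Gamma=\{0,5,6,10,11,12,15,\dots\},\qquad j,k\ge0. \tag{8}$$

It is then multiplied by $S^j$ and by a polynomial of degree $k$ in $S'$ and $\Sigma$. The model uses the gaps of $\Gamma$: negative charges and the charges $1,2,3,4,7,8,9,13,14$ are forbidden at every order. An operator of charge zero admits no insertion of $\Sigma$.

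**The Higgs masses.** The bilinears have the charges below. Entries in $\Gamma$ are in bold.

| | $H$ | $\Phi$ | $\theta$ |
|---|---|---|---|
| $\overline H$ | 14 | 13 | **12** |
| $\overline\Phi$ | **6** | **5** | 4 |
| $\overline\theta$ | **12** | **11** | **10** |

The complete list of mass terms is therefore

$$\overline\Phi\Sigma H,\quad S\overline\Phi\Phi,\quad \frac{\overline\theta\Sigma^2H}{M},\quad \frac{\theta\Sigma^2\overline H}{M},\quad \frac{S\overline\theta\Sigma\Phi}{M},\quad \frac{S^2\overline\theta\theta}{M}.$$

They give

$$M_D=\begin{pmatrix}0&0\\ \kappa_Dv&m_\Phi\end{pmatrix},\qquad
M_T=\begin{pmatrix}0&0&m'\\ \kappa_Tv&m_\Phi&0\\ m&m''&m_\theta\end{pmatrix}. \tag{9}$$

Here $\kappa_D\ne0$. The entries $m,m'\propto(5v)^2/M$ come from the **75** in $\Sigma^2$, as in Refs. [4,6]. Since $\det M_T=m'(\kappa_Tv\,m''-m_\Phi m)$ is generically nonzero, all triplets are heavy. The remaining components of $\Phi$ and $\theta$ have triangular mass matrices with diagonal entries $m_\Phi$ and $m_\theta$.

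Exactly one pair of doublets is massless. $H_d$ lies in $\overline H$, while $H_u$ has the components $(1,-\kappa_Dv/m_\Phi)$ in $(H,\Phi)$.

**The light matter.** The matter bilinears have the following charges.

| | $\psi$ | $\Delta$ | $\chi$ |
|---|---|---|---|
| $\overline\Delta$ | **6** | **5** | 4 |
| $\overline\chi$ | 7 | **6** | **5** |

The only mass terms are thus $\overline\Delta\Sigma\psi$, $S\overline\Delta\Delta$, $\overline\chi\Sigma\Delta$ and $S\overline\chi\chi$. Denote the resulting $3\times3$ matrices by $\mu_1,m_\Delta,\mu_2,m_\chi$. The only component common to **10** and **15** is $Q$, so $\mu_1$ and $\mu_2$ act on $Q$ alone. The light states are

$$\begin{gathered}
Q_\psi=Q,\qquad Q_\Delta=\Omega_1Q,\qquad Q_\chi=\Omega Q,\\
U_\psi=u^c,\qquad E_\psi=e^c,\qquad U_\chi=E_\chi=0,
\end{gathered}\tag{10}$$

where $\Omega_1=-m_\Delta^{-1}\mu_1$ and $\Omega=m_\chi^{-1}\mu_2m_\Delta^{-1}\mu_1$. The fields $d^c$ and $L$ lie in $\phi$. The operators $N\phi H$ and $NN$ have charges 6 and 21, so the seesaw mechanism is available.

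**The Yukawa couplings.** The up-type vertices have these charges.

| | $\psi\psi$ | $\psi\Delta$ | $\psi\chi,\ \Delta\Delta$ | $\Delta\chi$ | $\chi\chi$ |
|---|---|---|---|---|---|
| $H$ | 3 | 2 | 1 | **0** | −1 |
| $\Phi$ | 2 | 1 | **0** | −1 | −2 |
| $\theta$ | 1 | **0** | −1 | −2 | −3 |

The bold entries must be SU(5) singlets without any insertion. Now

$${\bf 10}\times{\bf 15}=\overline{\bf 45}+\overline{\bf 105},\qquad {\bf 15}\times{\bf 15}=\overline{\bf 50}+{\bf 70}'+\overline{\bf 105}.$$

This excludes $\Delta\chi H$, $\psi\Delta\theta$ and $\Delta\Delta\Phi$. A single vertex remains,

$$W_u=y_{ij}\,\epsilon_{ABCDE}\,\psi_i^{AB}\chi_j^{CF}\,\Phi^{DE}_F. \tag{11}$$

Consider the triplet or doublet component of $\Phi$ with free index $E$. It has the form $\Phi^{FE}_F\propto w_F$, with no sum. Substitution in Eq. (11) gives a coupling proportional to

$$\sum_{A,B,C,F} y_{ij}\,\epsilon_{ABCFE}\,\psi_i^{AB}\chi_j^{CF}\,(w_C+w_F). \tag{12}$$

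By Eq. (10), the only light part of $\chi^{CF}$ is $Q$, which has one color index and one weak index. Tracelessness of $\Phi$ fixes $w$ in each case.

- For the triplet with $E=1$, $(w_2,w_3,w_4,w_5)=(1,1,-1,-1)$. Then $w_C+w_F=0$, and the triplet does not couple to any pair of light fields.
- For the doublet with $E=5$, $(w_1,w_2,w_3,w_4)=(1,1,1,-3)$. Then $w_C+w_F=-2$, and the coupling survives.

The up-quark Yukawa matrix is therefore proportional to $(\kappa_Dv/m_\Phi)\,y\,\Omega$. It is arbitrary, because $y$ is arbitrary and $\Omega$ is invertible.

The down-type vertices have these charges.

| | $\psi\phi$ | $\Delta\phi$ | $\chi\phi$ |
|---|---|---|---|
| $\overline H$ | **6** | **5** | 4 |
| $\overline\theta$ | 4 | 3 | 2 |
| $\overline\Phi$ | −2 | −3 | −4 |

Only $\overline H$ couples. The operator $S'\psi\phi\overline H/M$ contributes equally to $Y_d$ and $Y_e^T$. The operator $\psi(\phi\Sigma)\overline H/M$ contributes to them in the ratio $2:-3$. Hence $Y_d$ and $Y_e$ are independent.

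**The dimension-five operators.** A quartic term in the light matter fields comes either from a contact operator or from the exchange of one heavy field.

A contact operator made of $\phi$ and three of $\psi,\Delta,\chi$ has charge at most $-5$, so it is forbidden.

An exchanged field must be even under matter parity. By quintality, it must run between an up-type vertex and a down-type vertex. The down-type vertices contain only $\overline H$, so the only colored state that can be exchanged is the triplet $T$. Equation (12) shows that the triplet has no up-type vertex with light fields.

Both operators (1) therefore vanish at tree level, and the non-renormalization theorem extends this to all loops. The Kähler potential affects only the normalization of the light fields. This proves Theorem 2. ∎

**Gauge coupling unification.** The rest of this section is an estimate, made with a canonical Kähler potential. The gauge kinetic function does not depend on the VEVs of $S,S',\Sigma$, since no polynomial in these fields is neutral. Define

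$$Z_Q=1+\Omega_1^\dagger\Omega_1+\Omega^\dagger\Omega,\qquad Z_H=1+\left|\frac{\kappa_Dv}{m_\Phi}\right|^2,$$

$$M_t=\left|\frac{\det M_T}{m_\Phi m_\theta}\right|,\qquad M_\Sigma=\frac{|5f_1v|^2}{M_{\Sigma'}}.$$

Relative to degenerate SU(5) multiplets, the product of the heavy masses has an extra factor $\sqrt{\det Z_Q}$ for $Q$, $\sqrt{Z_H}$ for $D$, and $M_t$ for $T$. The coefficients $(b_1,b_2,b_3)$ of the corresponding pairs are $(\frac15,3,2)$, $(\frac35,1,0)$ and $(\frac25,0,1)$.

An octet, a weak triplet and the $(3,2)$ pair of $\Sigma'$ contribute $(0,0,3)$, $(0,2,0)$ and $(5,3,2)$. The heavy gauge multiplet, of mass $M_V=5g_5v$, contributes $(-10,-6,-4)$. Eliminating $\alpha_5$ from the one-loop equations gives

$$\begin{aligned}
2\pi(3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1})(m_Z)&=\frac{12}{5}\ln\frac{M_C}{m_Z}-2\ln\frac{m_{SUSY}}{m_Z},\\
2\pi(5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1})(m_Z)&=36\ln\frac{M_G}{m_Z}+8\ln\frac{m_{SUSY}}{m_Z},
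\end{aligned}\tag{13}$$

where

$$M_C=\frac{M_t}{\sqrt{Z_H}\,\det Z_Q},\qquad M_G^3=M_V^2M_\Sigma\sqrt{\det Z_Q}. \tag{14}$$

Equations (13) are those of minimal SU(5). For TeV-scale superparticles they require $M_C\simeq10^{15}$ GeV and $M_G\simeq2\times10^{16}$ GeV [15]. Unification still fixes the triplet mass, but that mass no longer controls any dimension-five operator.

As an example, take $v=1.5\times10^{17}$ GeV, so that $M_V\simeq6\times10^{17}$ GeV. Let $m_\Phi$, $\kappa_Dv$ and the third-family entries of $\mu_1,\mu_2,m_\Delta,m_\chi$ all equal $M_V$. Then $Z_H=2$ and $\det Z_Q\simeq3$. A top Yukawa coupling of 0.5 needs a doublet coupling of about 1.2 in Eq. (11).

We put the **50**'s at $M$, as in Ref. [3], and do the same for the other two families of $\Delta$ and $\chi$. This requires $\langle S\rangle\sim M$. With $M_{\Sigma'}=2\times10^{17}$ GeV, Eq. (14) gives the following thresholds below $M$.

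| Multiplets | Mass (GeV) | $b_3$ | $b_3\ln(M/{\rm mass})$ |
|---|---|---|---|
| lighter octet and weak triplet | $1.3\times10^{13}$ | 3 | 36.4 |
| lightest color triplet | $4\times10^{15}$ | 1 | 6.4 |
| $\Sigma'$ | $2\times10^{17}$ | 5 | 12.4 |
| heavy gauge multiplet | $6\times10^{17}$ | −4 | −5.5 |
| $\Phi,\Delta_3,\chi_3$ and conjugates | $6\times10^{17}$ | 34 | 47.1 |

The factor $\sqrt{\det Z_Q}$ adds $-1.1$ to the last column. For $\langle S'\rangle\simeq M/2$, this spectrum corresponds to $f_1\simeq2\times10^{-3}$ and $f_2\simeq3\times10^{-4}$. The same $\langle S'\rangle$ allows the bottom and tau Yukawa couplings needed at $\tan\beta\simeq50$.

The MSSM alone, with $\alpha^{-1}(M_G)\simeq24$, would give $\alpha_3^{-1}(M)\simeq26.3$. Including the thresholds,

$$\alpha_5^{-1}(M)\simeq26.3-\frac{95.7}{2\pi}\simeq11. \tag{15}$$

Between $M_V$ and $M$ the one- and two-loop gauge coefficients are 36 and about 1460. The two-loop term lowers Eq. (15) by about two, so the coupling is still perturbative at $M$.

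## 4 Conclusions and Discussion

In SU(5) with a generic superpotential and the MSSM spectrum, an abelian symmetry can remove $QQQL$ only if every field that breaks SU(5) is charged under it. One U(1) of this kind suffices. In the model of Section 3 it gives matter parity, doublet-triplet splitting and the absence of both operators (1), at any $\tan\beta$. The bound on $M_{\rm eff}$ found in Ref. [3] no longer applies. We close with three comments.

First, the proton still decays at dimension six. The light octet and weak triplet raise $M_V$, as pointed out by Bachas, Fabre and Yanagida [16]. In our example the gauge-mediated lifetime, which scales as $M_V^4/\alpha_5^2$, is roughly $5\times10^5$ times its value for $M_V=2\times10^{16}$ GeV.

Next, Theorem 2 concerns the perturbative superpotential in the supersymmetric limit. Supersymmetry breaking generates a $\mu$ term [17], for example from the Kähler operator $H\overline HS^4S'^\dagger$. It also regenerates the operators (1), with an extra factor of the gravitino mass over a heavy mass. We have not analyzed nonperturbative effects. The model needs more heavy multiplets than that of Ref. [3], and the example uses two small couplings and a singlet VEV near $M$. Its U(1) is broken at a high scale, so an axion with an intermediate decay constant would need a separate sector.

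Finally, Theorem 1 decides whether $QQQL$ vanishes, but does not bound its size. It does not cover non-abelian symmetries or extra massless fields. The second restriction is necessary: the operators (1) disappear from the doubled model if its second pair of doublets is left massless [4].
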